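\documentclass[11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{How many states are needed to recognize the primes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

The question in the title goes back to the 1960s, when Minsky and Papert \cite{MP} showed that no finite automaton recognizes the primes. The number of states must therefore grow with the length of the input. We consider two standard ways of measuring this growth.

Fix a base $g\ge2$, put $\Sigma=\{0,\dots,g-1\}$, and let $\mathcal L$ be the set of words over $\Sigma$ which represent a prime, leading zeros being allowed. The digits may be read from the least or from the most significant end. All our results hold for both conventions.

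An \emph{alternating automaton} consists of a possibly infinite set $Q$ of states, an initial state $q_0$, a set $F\subseteq Q$, and, for each $q\in Q$ and $a\in\Sigma$, a finite Boolean formula $\delta(q,a)$ whose variables are states. A state $q$ accepts the empty word if $q\in F$. It accepts $av$ if $\delta(q,a)$ holds when exactly the states accepting $v$ are declared true. The automaton recognizes the words accepted by $q_0$. Let $Q_0=\{q_0\}$, and let $Q_{n+1}$ consist of $Q_n$ and all states occurring in the formulas $\delta(q,a)$, $q\in Q_n$. The \emph{state complexity} of the automaton is
\begin{equation}
s(n)=|Q_n|.
\end{equation}
The formulas are usually required to be free of negations. Our lower bounds do not need this restriction.

\begin{known}[Fijalkow \cite{Fij}]
\label{th:A}
Let $g=2$, the least significant digit being read first. No alternating automaton recognizing $\mathcal L$ has $s(n)=o(n)$.
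\end{known}

For deterministic automata Hartmanis and Shank \cite{HS} proved an exponential bound, but this implies only a logarithmic one in the alternating case. Fijalkow conjectured that an exponential lower bound holds for alternating automata too, and he deduced it from an unproved hypothesis on patterns of primes.

The second measure is the \emph{automaticity} $A(x)$. For $x=g^N$ it is the least number of states of a deterministic finite automaton which decides membership in $\mathcal L$ correctly for all words of length at most $N$. For every language the corresponding quantity is $O(x/\log x)$. Shallit \cite{Sha} bounded $A(x)$ from below by a small power of $x$, and the best estimate known to us is the following.

\begin{known}[Dubbe \cite{Dub}]
\label{th:B}
With some constant $c>0$ and for large $x$,
\[
A(x)\ge x\exp\bigl(-c(\log\log x)^2\log\log\log x\bigr).
\]
\end{known}

Our first purpose is to prove the exponential lower bound unconditionally.

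\begin{theorem}
\label{th:1}
Every alternating automaton recognizing $\mathcal L$ satisfies
\begin{equation}
s(n)\gg \frac{g^{n/2}}{\sqrt n}.
\end{equation}
On the other hand, there is such an automaton, without negations, for which $s(n)\ll g^n/n$.
\end{theorem}

Our second result determines $A(x)$ up to a factor $(\log x)^{1+o(1)}$.

\begin{theorem}
\label{th:2}
For large $x=g^N$ we have
\begin{equation}
\frac{x}{(\log x)^3(\log\log x)^{38}}\ll A(x)\ll\frac{x\log\log x}{(\log x)^2}.
\end{equation}
\end{theorem}

Thus the alternating state complexity of the primes is exponential. Neither theorem gives the exact order of magnitude, however. We return to the remaining gaps in Section~\ref{sec:10}.

\section{Prime patterns and the earlier methods}
\label{sec:2}

Both problems concern the same table. For integers $m,n\ge0$ put
\[
X=g^m,\qquad y=g^n,\qquad x=Xy .
\]
We arrange the integers of $[0,x)$ in \emph{rows} $0\le w<X$ and \emph{columns} $0\le u<y$ according to one of the rules
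\begin{equation}
\langle w,u\rangle=yw+u\qquad\text{or}\qquad \langle w,u\rangle=w+Xu .
\label{eq:2.1}
\end{equation}
In both cases $\langle w,u\rangle=\alpha w+\beta u\ge w$, where $\alpha$ and $\beta$ are powers of $g$. Our estimates will hold for both rules. The \emph{pattern} of the row $w$ is
\begin{equation}
T(w)=T_{m,n}(w)=\{u:\ 0\le u<y,\ \langle w,u\rangle\text{ is prime}\},
\end{equation}
and $R(m,n)$ denotes the number of different patterns. The following reduction is known. Its first part is the query table method of \cite{Fij}.

\begin{lemma}
\label{lem:1}
With the appropriate rule in \eqref{eq:2.1} in each case,
\[
2^{s(n)}\ge R(m,n)\qquad\text{and}\qquad A(g^{m+n})\ge R(m,n),
\]
the former for every alternating automaton recognizing $\mathcal L$.
\end{lemma}

\begin{proof}
For the first inequality choose the rule for which the $n$ digits of $u$ are read before the $m$ digits of $w$. Substituting the formulas $\delta(q,a)$ into one another, we obtain for each $u$ a formula in the variables $Q_n$. It decides whether $\langle w,u\rangle$ is prime once we know which states of $Q_n$ accept the digits of $w$. This subset of $Q_n$ therefore determines $T(w)$.

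For the second inequality choose the other rule, so that $w$ is read first. Two rows leading to the same state have the same pattern.
\end{proof}

The earlier methods meet the following obstacles.

1) Theorem~\ref{th:A} uses patterns consisting of one isolated prime, supplied by Dirichlet's theorem. There are at most $y$ of these.

2) The Maynard--Tao method (cf.\ \cite{May}) guarantees a number of primes of order $\log y$ in a row. There are only $\exp(O(\log^2y))$ patterns of that size, so they cannot give more than $s(n)\gg n^2$.

3) For $A(x)$ one has to show that few rows share a pattern. This can be done by sifting the columns, an approach which, as far as we know, is due to Dubbe. If all $y$ columns are sifted, the sieve has to save a factor $\log x$, since the primes have density $1/\log x$. Such a saving is expensive when $y$ is small.

\section{The principal idea of the proof}
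\label{sec:3}

We never prescribe a pattern. We choose the size of the table so that the prime number theorem already provides many rows with many primes. Then we show by an upper bound sieve that no rich pattern can be repeated too often.

For Theorem~\ref{th:1} we take $\log x\asymp\sqrt{y\log y}$ and sift the rows. For Theorem~\ref{th:2} we sift the columns, but only those which carry an \emph{almost prime} in a given row. Among these the primes have density $\gg(\log\log x)^{-5}$, so a very small saving is sufficient. The device of working inside a well distributed set of almost primes is familiar from Green and Tao \cite{GT}. Here the almost primes have to be well distributed in \emph{every} residue class to every small modulus, because the classes to be removed depend on other rows, over which we have no control.

The proof consists of three steps.

\smallskip
Step 1. A set of $t$ columns is contained in the pattern of only an exponentially small proportion of the rows, provided $X\ge y^{4t}$.

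\smallskip
Step 2. If $y$ is slightly larger than $(\log x)^3$, then in almost every row the almost primes are equidistributed in all classes to all moduli up to slightly beyond $(\log x)^2$.

\smallskip
Step 3. Different integers below $x$ occupy many classes modulo the primes slightly larger than $\log x$. A pattern shared by many rows must avoid all the corresponding classes, and Step 2 then forces it to be small.

\smallskip
Steps 2 and 3 show that a rich pattern nearly determines its row.

\begin{theorem}
\label{th:3}
Let $x=g^N$ be large, $L=\log x$ and $\ell=\log\log x$. Let $y$ be the least power of $g$ with $y\ge L^3\ell^{25}$, and put $X=x/y$. There is a set $\mathcal E$ of at most $2X/y$ rows with the following properties.

{\rm (i)} If $w\notin\mathcal E$, then $|T(w)|\ll y\ell^5/L$.

{\rm (ii)} A set of at least $y/(2L)$ columns is the pattern of fewer than $\ell^8$ rows outside $\mathcal E$.
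\end{theorem}

\section{Further results about sets of primes}
\label{sec:4}

Step 1 applies to rather thin sets of primes as well.

\begin{theorem}
\label{th:4}
Let $c_0>0$ and $\kappa\ge1$. Let $\mathcal A$ be a set of primes having at least $c_0x/(\log x)^\kappa$ elements below $x$ for all large $x$. Every alternating automaton recognizing the representations of the elements of $\mathcal A$ satisfies
\begin{equation}
s(n)\gg_{\mathcal A}\left(\frac{g^n}{n^\kappa}\right)^{1/(\kappa+1)} .
\end{equation}
\end{theorem}

The lower bound of Theorem~\ref{th:1} is the case $\kappa=1$. For another example, fix an admissible $k$-tuple with $k$ large. Then $\gg x/(\log x)^k$ of its translates below $x$ contain at least two primes. This was proved by Pintz \cite{Pin} assuming that the primes have a level of distribution beyond $1/2$, and it holds unconditionally by \cite[Theorem 3.1]{May}. Hence we obtain

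\begin{corollary}
There are constants $D,c>0$ such that recognizing the primes $p$ for which $(p,p+D]$ contains a prime requires $s(n)\gg e^{cn}$.
\end{corollary}

Two more consequences will be deduced at the end of Section~\ref{sec:6}.

\begin{corollary}
\label{cor:2}
The number $\rho(y)$ of different blocks of length $y$ in the characteristic sequence of the primes satisfies $\log\rho(y)\gg\sqrt{y/\log y}$.
\end{corollary}

\begin{corollary}
\label{cor:3}
Suppose that an alternating Turing machine with a one-way input tape recognizes $\mathcal L$, and that all its computations on inputs of length at most $n$ use at most $S(n)$ work cells. Then $S(n)\gg n$ for large $n$.
\end{corollary}

\noindent
{\bf Remark.} Corollary~\ref{cor:3} is best possible, since trial division needs only linear space.

\section{Preparation. Notation}
\label{sec:5}

The letter $p$ denotes a prime. Implied constants may depend on $g$. We use the prime number theorem, Mertens' estimates, and the large sieve in the following form (see \cite{Mon}).

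\begin{lemma}
\label{lem:2}
Let $Z\ge1$. Suppose that a subset of $X$ consecutive integers avoids $\omega(p)<p$ residue classes modulo each $p\le Z$. Then it has at most $(X+Z^2)/G$ elements, where
\[
G=\sum_{\substack{q\le Z\\ q\text{ squarefree}}}\ \prod_{p\mid q}\frac{\omega(p)}{p-\omega(p)} .
\]
\end{lemma}

In Sections~\ref{sec:7} and \ref{sec:8} the quantities $x,L,\ell,y,X$ are those of Theorem~\ref{th:3}, and
\begin{equation}
k=\lceil\ell^8\rceil,\qquad z=kL,\qquad \eta=\ell^{-6},\qquad Y=x^{1/\ell^4}.
\end{equation}
Thus $\log z\sim\ell$, $\log y\sim3\ell$ and $g<z<4z^2<y<Y$. The almost primes of the row $w$ are recorded by
\begin{equation}
\mathcal S(w)=\{u:\ 0\le u<y,\ \ p\nmid\langle w,u\rangle\text{ for all }y<p\le Y\}.
\end{equation}
Their expected density and number are
\begin{equation}
V=\prod_{y<p\le Y}\Bigl(1-\frac1p\Bigr)\sim\frac{\log y}{\log Y}\sim\frac{3\ell^5}{L},\qquad M=Vy .
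\label{eq:5.3}
\end{equation}
Our choice of $y$ gives
\begin{equation}
M/d\ge \ell^{14}/2\qquad\text{for all }d\le4z^2 .
\label{eq:5.4}
\end{equation}

\section{The execution of Step 1. Proof of Theorem~\ref{th:4}}
\label{sec:6}

The large sieve has been applied to long tuples of primes before, for example in \cite{PSS} and \cite{Els}. We need only a simple estimate of this kind.

In this section $T(w)$ and $R(m,n)$ are defined with $\mathcal A$ in place of the set of all primes. Lemma~\ref{lem:1} remains valid. Let $n$ be large, $y=g^n$, and
\begin{equation}
t=\left\lfloor\left(\frac{c_0\,y}{4(5\log y)^\kappa}\right)^{1/(\kappa+1)}\right\rfloor,\qquad m=4tn,\qquad X=y^{4t}.
\end{equation}
Then $t\ll\sqrt y$ and $\log x\le5t\log y$. Consequently
\[
\sum_{w<X}|T(w)|\ge\frac{c_0Xy}{(5t\log y)^\kappa}\ge4tX .
\]
The rows with $|T(w)|<t$ contribute at most $tX$, and every row contributes at most $y$. As $y^2+1\le X/y$, we obtain
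\begin{equation}
\#\{w:\ y^2<w<X,\ |T(w)|\ge t\}\ge 2X/y .
\label{eq:6.2}
\end{equation}

Fix a set $U$ of $t$ columns, and consider the rows $w>y^2$ with $U\subseteq T(w)$. If $y<p\le y^2$, then $p$ divides none of the primes $\alpha w+\beta u$, $u\in U$. Further, $p\nmid\alpha\beta$ and the elements of $U$ are distinct modulo $p$. So these rows avoid $t$ classes modulo $p$.

We apply Lemma~\ref{lem:2} with $Z=y^{2t}=\sqrt X$ and keep in $G$ only the products of $r=\lfloor t/4\rfloor$ primes from $(y,y^2]$. The sum of $1/p$ over this interval tends to $\log2$, so it exceeds $1/2$ even after any $r$ of the primes are omitted. Therefore
\begin{equation}
G\ge\frac{(t/2)^r}{r!}\ge\Bigl(\frac t{2r}\Bigr)^r\ge2^r .
\end{equation}
It follows that each pattern belongs to at most $2X/2^r$ of the rows counted in \eqref{eq:6.2}. Hence $R(m,n)\ge2^r/y$, and
\begin{equation}
\log R(m,n)\gg t\gg\left(\frac{y}{(\log y)^\kappa}\right)^{1/(\kappa+1)} .
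\label{eq:6.4}
\end{equation}
By Lemma~\ref{lem:1} this proves Theorem~\ref{th:4}, and with it the lower bound in Theorem~\ref{th:1}.

Now let $\mathcal A$ be the set of all primes and $\kappa=1$. Under the first rule in \eqref{eq:2.1} the patterns are blocks of the characteristic sequence. Since $\rho$ is non-decreasing, \eqref{eq:6.4} gives Corollary~\ref{cor:2}.

For Corollary~\ref{cor:3}, observe that the machine has $\exp(O(S(n)+1))$ possible configurations at the moment when its head leaves the $n$th digit. The set of those configurations from which the remaining digits $w$ are accepted determines $T(w)$. Thus $\log R(m,n)\le\exp(O(S(n)+1))$, and \eqref{eq:6.4} applies again.

\section{The execution of Step 2}
\label{sec:7}

Call the row $w$ \emph{regular} if for all $d\le4z^2$ and all $a$
\begin{equation}
\left|\#\{u\in\mathcal S(w):\ u\equiv a\!\!\pmod d\}-\frac Md\right|\le\eta\,\frac Md .
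\label{eq:7.1}
\end{equation}

\begin{lemma}
\label{lem:3}
All but at most $X/y$ rows are regular.
\end{lemma}

Let $w$ be uniformly distributed on the rows. We compare $\mathcal S(w)$ with the following random set $\mathcal S'$. Choose independent uniform residues $w_p$ modulo the primes $y<p\le Y$. Say that $p$ \emph{hits} the column $u$ if $\alpha w_p+\beta u\equiv0\pmod p$, and let $\mathcal S'$ consist of the columns which are not hit. Each prime hits at most one column, and it hits any given column with probability $1/p$. In this section $r=2\lceil\ell\rceil$.

\begin{lemma}
\label{lem:4}
For any set $U$ of at most $r$ columns,
\[
\bigl|\mathbb P(U\subseteq\mathcal S(w))-\mathbb P(U\subseteq\mathcal S')\bigr|\le e^{-\ell^3}.
\]
\end{lemma}

\begin{proof}
We use Brun's pure sieve. For $y<p\le Y$ let $E_p$ be the event that $p$ divides $\langle w,u\rangle$ for some $u\in U$. It means that $w$ lies in one of $|U|$ classes modulo $p$. Let $\sigma_i$ be the sum of the probabilities of all $i$-fold intersections of these events, and let $\sigma_i'$ be the same sum in the random model. A class modulo $d$ has probability within $1/X$ of $1/d$, so
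\[
|\sigma_i-\sigma_i'|\le(rY)^i/X .
\]
Put $J=\lceil\ell^3\rceil$. By Bonferroni's inequalities, $\mathbb P(U\subseteq\mathcal S(w))$ differs from $\sum_{i<J}(-1)^i\sigma_i$ by at most $\sigma_J$, and likewise in the model. Since $\sum_{y<p\le Y}1/p\le\ell$, we have
\[
\sigma_J'\le\frac{(r\ell)^J}{J!}\le\Bigl(\frac{er\ell}{J}\Bigr)^J\le e^{-2\ell^3}.
\]
The difference in the lemma is therefore at most
\[
2e^{-2\ell^3}+\frac1X\sum_{i\le J}(rY)^i=2e^{-2\ell^3}+x^{-1+o(1)}\le e^{-\ell^3}. \qedhere
\]
\end{proof}

The next lemma is an instance of the negative dependence of empty bins (cf.\ \cite{DR}). We include a direct proof.

\begin{lemma}
\label{lem:5}
Let $C$ be a set of columns with $\mu:=V|C|\ge r$, and let $\xi'=|\mathcal S'\cap C|$. Then $\mathbb E(\xi'-\mu)^r\le2(r\mu)^{r/2}$.
\end{lemma}

\begin{proof}
Let $\theta$ be real and $b=e^{-\theta}-1>-1$. Fix the hits of all primes other than $p$, and suppose that they leave $\nu$ columns of $C$ untouched. The conditional expectation of $e^{\theta\xi'}$ is then $e^{\theta\nu}(1+\nu b/p)$. If instead $p$ hit every column independently with probability $1/p$, it would be $e^{\theta\nu}(1+b/p)^\nu$. By Bernoulli's inequality this is at least as large.

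We make this replacement for one prime after another. At the end $\xi'$ has become a binomial variable with parameters $|C|$ and $V$. Hence
\[
\mathbb E\,e^{\theta(\xi'-\mu)}\le\exp\bigl(\mu(e^\theta-1-\theta)\bigr)\le e^{\mu\theta^2}\qquad(|\theta|\le1).
\]
Now take $\theta=\sqrt{r/\mu}$ and use $v^r\le(r/e\theta)^r(e^{\theta v}+e^{-\theta v})$ with $v=\xi'-\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3}]
Fix $d\le4z^2$ and $a$. Let $C$ be the set of columns congruent to $a$ modulo $d$, and put $\xi=|\mathcal S(w)\cap C|$ and $\mu=V|C|$. Then $|\mu-M/d|\le1$. By \eqref{eq:5.4} we have $\mu\ge\ell^{14}/3$, and the failure of \eqref{eq:7.1} implies $|\xi-\mu|>\eta\mu/2$.

Expanding
\[
(\xi-\mu)^r=\Bigl(\sum_{u\in C}\bigl(1_{u\in\mathcal S(w)}-V\bigr)\Bigr)^r
\]
gives at most $(2y)^r=\exp(O(\ell^2))$ terms. Each is the indicator of an event $U\subseteq\mathcal S(w)$ with $|U|\le r$, multiplied by a number of absolute value at most~$1$. Lemmas~\ref{lem:4} and \ref{lem:5} therefore yield $\mathbb E(\xi-\mu)^r\le3(r\mu)^{r/2}$. As $r$ is even, the probability that \eqref{eq:7.1} fails is at most
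\[
3\Bigl(\frac{4r}{\eta^2\mu}\Bigr)^{r/2}\le\exp\bigl(-\ell\log\ell+O(\ell)\bigr)\le y^{-3}.
\]
There are at most $16z^4\le y^2$ classes to consider, which proves the lemma.
\end{proof}

\section{The execution of Step 3. Proof of Theorem~\ref{th:3} and of the lower bound in Theorem~\ref{th:2}}
\label{sec:8}

Let $\mathcal E$ consist of the irregular rows and the rows $w\le Y$. By Lemma~\ref{lem:3}, $|\mathcal E|\le2X/y$. If $w\notin\mathcal E$, then $T(w)\subseteq\mathcal S(w)$, and \eqref{eq:7.1} with $d=1$ gives $|T(w)|\le2M$. In view of \eqref{eq:5.3} this is assertion (i).

To prove (ii), suppose that $k$ different rows $w_1,\dots,w_k\notin\mathcal E$ have the same pattern $T$. We have to show that $|T|<y/(2L)$. Let $\mathcal P$ be the set of primes in $(z,2z]$. Let $\omega(p)$ be the number of classes modulo $p$ occupied by $w_1,\dots,w_k$, and put
\[
K=\sum_{p\in\mathcal P}\frac{\omega(p)}p .
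\]

We first bound $K$ from below by the argument of Gallagher's larger sieve \cite{Gal}. By Cauchy's inequality, at least $k^2/\omega(p)$ ordered pairs $(i,j)$ satisfy $w_i\equiv w_j\pmod p$. A non-zero difference $w_i-w_j$ has at most $L/\log z$ prime factors in $\mathcal P$. Since $|\mathcal P|\ge z/(2\log z)=kL/(2\log z)$, it follows that
\[
\sum_{p\in\mathcal P}\frac1{\omega(p)}\le\frac{|\mathcal P|}k+\frac L{\log z}\le\frac{3|\mathcal P|}k .
\]
Another application of Cauchy's inequality gives $\sum_{p\in\mathcal P}\omega(p)\ge k|\mathcal P|/3$, whence
\begin{equation}
K\ge\frac{k|\mathcal P|}{6z}\ge\frac{k}{12\log z}\ge\ell^6 .
\label{eq:8.1}
\end{equation}

Let $f(u)$ be the number of $p\in\mathcal P$ which divide at least one of the numbers $\langle w_i,u\rangle$. For each $p$ this condition places $u$ in one of exactly $\omega(p)$ classes modulo $p$. If $u\in T$, all these numbers are primes larger than $Y>2z$, so $f(u)=0$.

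We now estimate the variance of $f$ on $\mathcal S=\mathcal S(w_1)$, in the manner of Tur\'an. Using \eqref{eq:7.1} with $d=1$, $d=p$ and $d=pp'$, we find
\[
|\mathcal S|\le(1+\eta)M,\qquad
\Bigl|\sum_{u\in\mathcal S}f(u)-MK\Bigr|\le\eta MK,
\]
\[
\sum_{u\in\mathcal S}f(u)\bigl(f(u)-1\bigr)\le(1+\eta)MK^2 .
\]
As $T\subseteq\mathcal S$, these imply
\begin{equation}
K^2|T|\le\sum_{u\in\mathcal S}\bigl(f(u)-K\bigr)^2\le2MK+4\eta MK^2 .
\end{equation}
By \eqref{eq:8.1} and \eqref{eq:5.3},
\[
|T|\le6M\ell^{-6}\ll\frac{y}{\ell L}.
\]
This is less than $y/(2L)$ for large $x$, and Theorem~\ref{th:3} is proved.

\smallskip
We deduce the lower bound of Theorem~\ref{th:2}. The table contains $(1+o(1))x/L$ primes. The rows of $\mathcal E$ contain at most $2X=o(x/L)$ of them, and the rows with $|T(w)|<y/(2L)$ contain at most $x/(2L)$. The remaining rows thus contain at least $x/(3L)$ primes. By (i) there are $\gg X\ell^{-5}$ such rows, and by (ii) they have $\gg X\ell^{-13}$ different patterns. Lemma~\ref{lem:1} now gives
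\begin{equation}
A(x)\gg\frac{x}{y\,\ell^{13}}\gg\frac{x}{L^3\ell^{38}} .
\end{equation}

\section{How can states be saved? Completion of the proofs of Theorems~\ref{th:1} and \ref{th:2}}
\label{sec:9}

We begin with the alternating automaton. For a word $v$ let
\[
\Pi_n(v)=\{u\in\Sigma^n:\ uv\in\mathcal L\},
\]
and identify the words $u$ with the integers of $[0,y)$, $y=g^n$. The number represented by $uv$ has the form $\beta u+\gamma$, where $\beta$ is a power of $g$ and $\gamma\ge0$. Hence the elements of $\Pi_n(v)$ exceeding $\sqrt y$ avoid one class modulo each $p\le\sqrt y$ with $p\nmid g$. These classes can be chosen in $\exp(O(\sqrt y))$ ways. By Lemma~\ref{lem:2}, in which now $G\gg\log y$, each choice leaves $O(y/\log y)$ integers. So for $n\ge1$ the function $\Pi_n$ takes $\exp(O(g^n/n))$ values. We label these values by different binary strings of a common length $b_n\ll g^n/n$.

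At level $n\ge1$ introduce states $(n,i,\epsilon)$ with $i\le b_n$ and $\epsilon\in\{0,1\}$. Such a state is meant to accept those $v$ for which the $i$th bit of the label of $\Pi_n(v)$ is $\epsilon$. At level $0$ there is only the initial state, which is meant to accept $\mathcal L$.

For a fixed digit $a$, the set $\Pi_n(av)$ is determined by $\Pi_{n+1}(v)$. Thus the condition that a state of level $n$ should accept $av$ is a disjunction of conjunctions of states of level $n+1$, evaluated at $v$. We take this as the transition formula, and put a state in $F$ if it is meant to accept the empty word. By induction on the length of $v$, every state accepts the intended words. Moreover
\[
s(n)\ll\sum_{1\le j\le n}\frac{g^j}j\ll\frac{g^n}n ,
\]
which completes the proof of Theorem~\ref{th:1}.

\smallskip
Now let $x=g^N$, $L=\log x$ and $\ell=\log L$. For a word $v$ of length $m\le N$, let $\mathcal F(v)$ be the set of words $v'$ of length at most $n=N-m$ with $vv'\in\mathcal L$. The pairs $(m,\mathcal F(v))$ are the states of a deterministic automaton which is correct up to length $N$. We count them level by level, writing $X=g^m$, $y=g^n$ and $t=\lfloor L/(10\ell)\rfloor$.

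A level has at most $X=x/y$ states. So the levels with $y\ge Lt$ contribute $O(x/(Lt))$ in total.

There remain $O(\ell)$ levels with $y<Lt$. On each of them, the number of sets $\mathcal F(v)$ with at most $t$ elements is at most $(2y+1)^t\le x^{3/10}$. To count the other sets we use the classical upper bound sieve for two linear forms \cite{HR}. For $0\le j\le n$ and two columns $u,u'<g^j$ at distance $h>0$, it gives
\[
\#\{w<X:\ u,u'\in T_{m,j}(w)\}\ll\frac{h}{\varphi(h)}\cdot\frac X{L^2}.
\]
The constant depends only on $g$, because $\alpha$ and $\beta$ are powers of $g$. Since $h/\varphi(h)$ is bounded on average, and the diagonal terms count the primes below $Xg^j$, we have
\[
\sum_{w<X}|T_{m,j}(w)|^2\ll X\Bigl(\frac{g^j}L+\frac{g^{2j}}{L^2}\Bigr).
\]
If $v$ represents $w$, then $|\mathcal F(v)|=\sum_{j\le n}|T_{m,j}(w)|$. By Minkowski's inequality, the number of $v$ with $|\mathcal F(v)|>t$ is therefore
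\[
\ll\frac X{t^2}\Bigl(\frac yL+\frac{y^2}{L^2}\Bigr)=\frac x{t^2}\Bigl(\frac1L+\frac y{L^2}\Bigr).
\]
Summing over the levels, we arrive at
\begin{equation}
A(x)\ll\frac{x}{Lt}+\ell x^{3/10}+\frac{x\ell}{Lt^2}\ll\frac{x\ell}{L^2},
\end{equation}
and Theorem~\ref{th:2} is proved.

\section{Further problems}
\label{sec:10}

We expect that the upper bounds in Theorems~\ref{th:1} and \ref{th:2} give the true orders of magnitude, but we cannot prove this.

An improvement of the exponent $1/2$ in Corollary~\ref{cor:2} would have a strong consequence. Suppose that $\log\rho(y)\ge y^{1/2+2\delta}$ for some $\delta>0$ and arbitrarily large $y$, and put $t=y^{1/2+\delta}$. At most $(y+1)^t$ blocks contain at most $t$ primes, and at most $e^t+1$ blocks begin below $e^t$. Hence some interval of length $y$ beyond $e^t$ would contain more than $t$ primes, which is at least $y^{2\delta}$ times the expected number. Such clusters are predicted by the prime $k$-tuple conjecture, but they are far larger than those given by the Maynard--Tao method.

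In Theorem~\ref{th:2} the factor $\log x$ is lost in Step 2. There we need many almost primes in every class modulo a product of two primes exceeding $\log x$. A version of Theorem~\ref{th:3} with $y=(\log x)^{2+o(1)}$ would give $A(x)=x/(\log x)^{2+o(1)}$.

\end{document}
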